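# Cutting one edge of a tree: short proofs of the flip product recursion and the Hadamard fibre count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke, Dewar, Gallet, Grasegger, Green Tripp and Smith proved a recursion for the flip product of two matroids. They also showed that the flip product counts the generic fibre of the Hadamard map of two complex linear spaces. We give short proofs of both theorems. The flip product counts certain trees, and the recursion is the bijection that cuts each tree at one heavy edge. On the same trees, the fibre equations become the fixed point equation of a contraction. The second argument works in every characteristic.

## 1. Introduction

Let $M$ be a matroid of rank $r(M)$ on a finite set $E$. Its *Bergman fan* $\operatorname{Trop}M$ is the set of $x\in\mathbb R^E$ whose minimum on every circuit is attained at least twice. It is empty if $M$ has a loop. Its image $\overline{\operatorname{Trop}}\,M$ in $\mathbb R^E/\mathbb R\mathbf 1$ is a balanced fan with all weights $1$, whose cones are indexed by chains of flats [AK, MS].

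The *flip product* $M*N$ of two matroids on $E$ is the number of points, counted with multiplicity, in the stable intersection of $\overline{\operatorname{Trop}}\,M$ and $-\overline{\operatorname{Trop}}\,N$. It is $\infty$ if this intersection has positive dimension. By convention, $M*N=1$ if $E=\emptyset$, and $0\cdot\infty=0$.

**Theorem A (recursion).** *Let $M,N$ be loopless matroids on $E$ with $r(M)+r(N)=|E|+1$, and let $\epsilon\in E$. Then*
$$
M*N=\sum_{\substack{E_1\cup E_2=E\\ E_1\cap E_2=\{\epsilon\}}}\big((M/E_1)*(N\setminus E_1)\big)\,\big((M\setminus E_2)*(N/E_2)\big).
$$

For a linear subspace $U\subseteq k^E$, let $M(U)$ be the matroid of the coordinate functionals on $U$.

**Theorem B (fibre count).** *Let $k$ be an algebraically closed field and let $U,V\subseteq k^E$ be linear subspaces. For all $\lambda$ in a nonempty Zariski open subset of $k^E$, the set*
$$
\{(u,v)\in U\times V:\ u_ev_e=\lambda_e\text{ for all }e\in E\}
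$$
*has exactly $M(U)*M(V)\in\mathbb Z_{\ge0}\cup\{\infty\}$ orbits under the scalings $(u,v)\mapsto(su,s^{-1}v)$, $s\in k^\times$.*

### Previous proofs

Theorem A, and Theorem B for $k=\mathbb C$, are the two main results of Clarke, Dewar, Gallet, Grasegger, Green Tripp and Smith [C2, Theorems 1.4 and 1.3]. The recursion for graphic matroids is due to Capco et al. [CGG, Theorem 4.7]. The fibre count for minimally rigid graphs is [C1, Theorem 3.8].

The proof in [C2] is the only one I know of Theorem A for arbitrary matroids. It translates one fan by a special, non-generic vector and expresses the local multiplicities as flip products of direct sums. It then factors these flip products. This takes six lemmas. Two of them, "coloop removal" and "tropical untangling", are proved in an appendix using results of François–Rau [FR] and Shaw [Sh].

The proof of Theorem B in [C2] relies on Bernstein's theorem on algebraic matroids of Hadamard products [Be], the generic root count theorem of Holt and Ren [HR], and arguments from [C1]. Other fields are left open there, and characteristic $2$ is singled out as unclear [C2, Remark 1.5].

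### What is new

1. Theorem A is proved by a single explicit bijection (Section 3). We keep the translation vector generic and make one coordinate large. No stars, local multiplicities, coloop removal or untangling lemma are needed.
2. Theorem B is proved by one application of Banach's fixed point theorem (Section 4). The proof uses none of [Be], [HR] or [C1], and it holds in every characteristic, including $2$.

No result of [C2] is used. From tropical intersection theory we use only the displacement rule, which is the standard way to define stable intersection multiplicities.

The preliminary material in Section 2 is known, and is proved here for completeness. Lemma 1 is an elementary form of facts in [AK, FR, Sh]. The trees come from Ardila–Escobar [AE] and from Ardila-Mantilla–Eur–Penaguiao [AEP], who combine them with rapidly increasing weights to compute the beta invariant. They are applied to rigidity in [C1]. For multiplicity one, see also [ABF, Lemma 7.4]. The idea of degenerating in one coordinate goes back to [CGG]. Section 4 is a hands-on instance of the principle that transverse tropical intersections lift. The general theorem is in [OP], and we do not use it.

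## 2. The flip product counts trees

No circuit has its unique $x$-minimum at $e$ if and only if
$$
e\notin \operatorname{cl}_M\{f: x_f>x_e\}. \tag{1}
$$
So $x\in\operatorname{Trop}M$ if and only if (1) holds for every $e$. Equivalently, every superlevel set $\{x\ge a\}$, including the empty one, is a flat.

**Lemma 1.**

(a) *A vector $x\in\operatorname{Trop}M$ takes at most $r(M)$ values, and $x|_F\in\operatorname{Trop}(M|F)$ for every $F\subseteq E$.*

(b) *Suppose that every value of $x\in\mathbb R^E$ on $F$ exceeds every value on $E\setminus F$. Then $x\in\operatorname{Trop}M$ if and only if $x|_F\in\operatorname{Trop}(M|F)$ and $x|_{E\setminus F}\in\operatorname{Trop}(M/F)$.*

(c) *Suppose that $\epsilon$ is not a loop and that $x'\in\operatorname{Trop}(M\setminus\epsilon)$ takes $r(M)$ values. Then $x'$ has a unique extension $x\in\operatorname{Trop}M$, and $x_\epsilon$ is one of the values of $x'$.*

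*Proof.* (a) The superlevel sets form a chain of flats. Every circuit of $M|F$ is a circuit of $M$.

(b) For $e\in F$, the set $\{x>x_e\}$ lies in $F$, so (1) is the same condition in $M$ and in $M|F$. For $e\notin F$, this set contains $F$, so (1) is the same condition in $M$ and in $M/F$.

(c) Let $a_1>\dots>a_r$ be the values of $x'$, where $r=r(M)$. The flats $F_i=\{x'\ge a_i\}$ of $M\setminus\epsilon$ have ranks $1,\dots,r$. By (a), an extension takes no new value. Its nonempty superlevel sets are therefore flats of ranks $1,\dots,r$ containing the $F_i$, so they are the sets $\operatorname{cl}_MF_i$. This forces $x_\epsilon=a_j$, where $j$ is least with $\epsilon\in\operatorname{cl}_MF_j$. Conversely, such a $j$ exists because $F_r$ spans $M$. With this choice the superlevel sets are $\emptyset$ and the $\operatorname{cl}_MF_i$, which are all flats. ∎

Fix $w\in\mathbb R^E$ with coordinates linearly independent over $\mathbb Q$. A *solution* for $(M,N)$ is a pair
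$$
(x,y)\in\operatorname{Trop}M\times\operatorname{Trop}N\qquad\text{with}\qquad x+y=w .
$$
Let $S(M,N)$ be the set of solutions modulo the *shifts* $(x,y)\mapsto(x+c\mathbf 1,y-c\mathbf 1)$. For matroids on a subset of $E$ we use the restriction of $w$.

Any pair $(x,y)$ with $x+y=w$, whether or not it is a solution, has a bipartite graph $\Gamma(x,y)$. It has a left vertex for each value of $x$ and a right vertex for each value of $y$. Each $e\in E$ is an edge joining $x_e$ to $y_e$. Give the left vertex $a$ the *height* $a$, and the right vertex $b$ the height $-b$. Then
$$
\text{crossing the edge $e$ from left to right lowers the height by } w_e. \tag{2}
$$
A cycle would give a vanishing signed sum of distinct coordinates of $w$. Hence **$\Gamma(x,y)$ is always a forest.**

**Lemma 2.** *If $E\neq\emptyset$ and $(x,y)$ is a solution, then $r(M)+r(N)\ge|E|+1$. If equality holds, then $\Gamma(x,y)$ is a tree, $x$ takes $r(M)$ values, and $y$ takes $r(N)$ values.*

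*Proof.* The forest has at least $|E|+1$ vertices, with equality only if it is a tree. By Lemma 1(a), it has at most $r(M)$ left vertices and at most $r(N)$ right vertices. ∎

**The displacement rule** ([FS], [JY], [MS, §3.6]). Let $L$ be a lattice, and let $\Sigma_1,\Sigma_2$ be pure balanced rational fans in $L\otimes\mathbb R$ with all weights $1$. Let $w$ lie in no proper rational subspace, and put $d=\dim\Sigma_1+\dim\Sigma_2-\operatorname{rank}L$. Then the stable intersection and the set $\Sigma_1\cap(\Sigma_2+w)$ are either both empty or both of dimension $d\geq0$. If $d=0$, the stable intersection has total multiplicity
$$
\sum\,[L:L_{\sigma_1}+L_{\sigma_2}].
$$
Here the sum is over the pairs of maximal cones with $\sigma_1\cap(\sigma_2+w)\ne\emptyset$, each of which gives one intersection point, and $L_\sigma=L\cap\operatorname{span}\sigma$.

**Lemma 3.** *For all matroids $M,N$ on $E$ we have $M*N=|S(M,N)|$. If $E\neq\emptyset$ and $r(M)+r(N)\ne|E|+1$, this number is $0$ or $\infty$.*

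*Proof.* Both sides are $1$ if $E=\emptyset$, and both are $0$ if there is a loop. Otherwise apply the rule to $\overline{\operatorname{Trop}}\,M$ and $-\overline{\operatorname{Trop}}\,N$, with $L=\mathbb Z^E/\mathbb Z\mathbf 1$. The displaced intersection is $S(M,N)$, and $d=r(M)+r(N)-|E|-1$.

It remains to see that each index is $1$ when $d=0$. At a solution $(x,y)$, the two cones span the spaces of vectors constant on the level sets of $x$ and of $y$, respectively. So we must write any integer labelling of the edges of the tree $\Gamma(x,y)$ as the sum of integer labels at the two ends of each edge. To do so, label one vertex $0$ and propagate along the tree. ∎

## 3. Proof of Theorem A

Choose $w$ as above with
$$
w_\epsilon>\sum_{e\ne\epsilon}|w_e|.
$$
Index the terms of the sum by the ordered partitions $E\setminus\epsilon=A\sqcup B$, where $E_1=A\cup\epsilon$ and $E_2=B\cup\epsilon$. Either part may be empty. By Lemma 3, it suffices to give a bijection
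$$
S(M,N)\ \longrightarrow\ \bigsqcup_{(A,B)} S(M|A,\ N/E_2)\times S(M/E_1,\ N|B). \tag{3}
$$

Say that a pair $(x,y)$ with $x+y=w$ has *type* $(A,B)$ if $\Gamma(x,y)$ is a tree and, after deleting the edge $\epsilon$, the components containing its left and right ends have edge sets $A$ and $B$, respectively.

In that case, a path from the first component to the second crosses $\epsilon$ from left to right. By (2) and the choice of $w_\epsilon$, every vertex of the first component is higher than every vertex of the second. Thus $x$ is larger on $E_1$ than on $B$, and $y$ is larger on $E_2$ than on $A$. By Lemma 1(b), a pair of type $(A,B)$ is a solution if and only if
$$
x|_{E_1}\in\operatorname{Trop}(M|E_1),\qquad y|_A\in\operatorname{Trop}(N/E_2), \tag{4}
$$
$$
y|_{E_2}\in\operatorname{Trop}(N|E_2),\qquad x|_B\in\operatorname{Trop}(M/E_1). \tag{5}
$$

**Cutting.** By Lemma 2, every solution has a type $(A,B)$. Restrict it to $A$ and to $B$. By (4), (5) and Lemma 1(a), this defines the map (3).

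**Gluing.** Fix $(A,B)$ and classes $[x',y']\in S(M|A,N/E_2)$ and $[x'',y'']\in S(M/E_1,N|B)$. We show that they have exactly one preimage $(x,y)$, normalised by $x_\epsilon=0$ and $y_\epsilon=w_\epsilon$.

We have
$$
r(M|E_1)+r(N/E_2)\ge|A|+1,\qquad r(M/E_1)+r(N|E_2)\ge|B|+1 .
$$
If $A\neq\emptyset$, the first inequality follows from Lemma 2 and $r(M|E_1)\ge r(M|A)$. If $A=\emptyset$, it holds because $\epsilon$ is not a loop. The second is symmetric. The left sides add up to $r(M)+r(N)=|E|+1$, and so do the right sides. Hence both are equalities.

Suppose $A\ne\emptyset$. Then $r(M|A)=r(M|E_1)$, and the equality case of Lemma 2 applies. So $\Gamma(x',y')$ is a tree and $x'$ takes $r(M|E_1)$ values. By Lemma 1(c), $x'$ extends uniquely to $\operatorname{Trop}(M|E_1)$, and the extension takes no new value. Exactly one shift makes its value at $\epsilon$ zero. Thus there is exactly one choice of $x|_{E_1}$ and $y|_A$ that has $x_\epsilon=0$, satisfies (4), and restricts to the class $[x',y']$. This conclusion is trivially true for $A=\emptyset$ as well.

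Symmetrically, there is exactly one choice of $y|_{E_2}$ and $x|_B$ that has $y_\epsilon=w_\epsilon$, satisfies (5), and restricts to $[x'',y'']$.

These choices form a pair $(x,y)$ with $x+y=w$, which is the only possible preimage. In the forest $\Gamma(x,y)$, the edges of $A$, if any, form a tree. This tree contains the left end of $\epsilon$, because $x_\epsilon$ is a value of $x|_A$. Likewise the edges of $B$, if any, form a tree containing the right end of $\epsilon$. So $(x,y)$ has type $(A,B)$. It satisfies (4) and (5), so it is a solution. Hence (3) is a bijection. ∎

## 4. Proof of Theorem B

Put $M=M(U)$ and $N=M(V)$. We may assume $E\neq\emptyset$, since otherwise both counts are $1$.

Let $K=k((t^{\mathbb R}))$ be the field of Hahn series. Its valuation $\nu$ is trivial on $k$ and satisfies $\nu(t^a)=a$. This field is algebraically closed, and it is complete for the absolute value $|z|=2^{-\nu(z)}$ [Po]. Write $\mathcal O=\{\nu\ge0\}$, with unit group $\mathcal O^\times=\{\nu=0\}$. With $w$ as in Section 2, let
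$$
Z=\{(u,v)\in (U\otimes K)\times(V\otimes K):\ u_ev_e=t^{w_e}\text{ for all }e\}\,/\,K^\times .
$$

**The generic count is $|Z|$.** The elements $t^{w_e}$ are algebraically independent over $k$, because distinct monomials in them are distinct powers of $t$. So they form a generic point, and the usual transfer argument applies, as follows.

Fix $\epsilon\in E$. For $\lambda_\epsilon\ne0$, the orbits correspond to the points of the fibre with $u_\epsilon=1$. By quantifier elimination [Ma, §3.2], having at least $m$ such points is expressed by one Boolean combination of polynomial equations in $\lambda$ over $k$, valid in both $k$ and $K$. Its truth value at $(t^{w_e})_e$ is therefore its truth value on a nonempty open subset of $k^E$. Only $m\le 2^{|E|}+1$ matters, since by Bézout's inequality a finite fibre of this system has at most $2^{|E|}$ points.

**The valuation map.** Let $(u,v)$ represent a point of $Z$. If $e\in\operatorname{cl}_MF$, then $u_e$ is a $k$-linear combination of the $u_f$ with $f\in F$. These cannot all have larger valuation than $u_e$. So $\nu(u)\in\operatorname{Trop}M$ by (1), and likewise $\nu(v)\in\operatorname{Trop}N$. This gives a map
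$$
\nu\colon Z\to S(M,N).
$$
We show that it is always surjective, and that it is injective when $r(M)+r(N)=|E|+1$. By Lemma 3 this proves the theorem, since in all other cases $S(M,N)$ is empty or infinite.

**Surjectivity.** Fix a solution $(x,y)$. For each value $a$ of $x$, the set $\{x>a\}$ is a flat. As $k$ is infinite, some $p^a\in U$ vanishes on exactly these coordinates. Choose $q^b\in V$ in the same way for each value $b$ of $y$. Attach unknowns $\xi_a,\eta_b\in K$ to the left and right vertices of $\Gamma(x,y)$, and put
$$
u=\sum_a\xi_a\,t^a\,p^a,\qquad v=\sum_b\eta_b\,t^b\,q^b. \tag{6}
$$
For an edge $e$ with ends $a=x_e$ and $b=y_e$, we have $p^a_e\neq0$ and
$$
t^{-a}u_e=p^a_e\,\xi_a+\sum_{a'>a}t^{a'-a}\,p^{a'}_e\,\xi_{a'} ,
$$
and similarly for $t^{-b}v_e$. By descending induction on $a$ and on $b$, we get $(\nu(u),\nu(v))=(x,y)$ if and only if all the unknowns lie in $\mathcal O^\times$. Since $a+b=w_e$, the equation $u_ev_e=t^{w_e}$ takes the form
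$$
\xi_a\eta_b=c_e+t^\delta R_e(\xi,\eta). \tag{7}
$$
Here $c_e=(p^a_eq^b_e)^{-1}\in k^\times$, the polynomial $R_e$ has coefficients in $\mathcal O$, and $\delta>0$ is a lower bound for the gaps between the values of $x$ and between the values of $y$.

Choose a root in each component of the forest $\Gamma(x,y)$, and set its unknown to $1$. Propagating from the roots shows that the products $z_e=\xi_a\eta_b$ can be prescribed arbitrarily in $\mathcal O^\times$, and that they determine each unknown as a Laurent monomial in $z$. So (7) becomes
$$
z=c+t^\delta R(z),\qquad z\in(\mathcal O^\times)^E, \tag{8}
$$
where the entries of $R$ are Laurent polynomials over $\mathcal O$.

Such Laurent polynomials are $1$-Lipschitz on $(\mathcal O^\times)^E$ in the maximum metric, because they preserve congruences modulo every ideal of $\mathcal O$. So the right side of (8) maps the complete metric space $(\mathcal O^\times)^E$ to itself, with Lipschitz constant $2^{-\delta}<1$. By Banach's theorem, (8) has exactly one solution. It gives a point of $Z$ above $[x,y]$.

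**Injectivity.** Suppose $r(M)+r(N)=|E|+1$. By Lemma 2 there is only one root, and there are $\dim U$ vectors $p^a$ and $\dim V$ vectors $q^b$. The supports in each family are nonempty and strictly nested, so the two families are bases.

Take any point of $Z$ above $[x,y]$. Scaling by a power of $t$ gives a representative with valuations exactly $(x,y)$. This representative has the form (6) with all unknowns in $\mathcal O^\times$. Scaling by a unit then makes the unknown at the root equal to $1$. So the point comes from the unique solution of (8). ∎
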